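\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\la{\lambda}
\def\F{\mathcal{F}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Om{\Omega}
\def\Omh{\widehat{\Om}}
\def\case#1#2{\par\smallskip\noindent{\underline{\it Case~#1.}}\emph{ #2}\par\noindent}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Bounded minimizers for spectral problems by a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Mazzoleni and Pratelli: every lower semicontinuous increasing function of the first $k$ Dirichlet eigenvalues is minimized, among the quasi-open subsets of $\R^N$ of unit measure, by a set whose diameter is bounded in terms of $k$ and $N$ only. Each competitor is cut just once, in all directions at the same time, and the cut is estimated with the min-max principle and the Sobolev inequality.
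\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the problem of minimizing an increasing function of the first $k$ eigenvalues of the Dirichlet Laplacian among the subsets of $\R^N$ of prescribed measure.

If the competitors are confined to a bounded box, a quasi-open solution exists by the theorem of Buttazzo and Dal Maso~\cite{BDM}. Without the box, a minimizing sequence may spread out or break into pieces which drift apart. For a long time only special cases were settled, such as $\la_1$ (one ball), $\la_2$ (two equal balls) and $\la_3$ (Bucur and Henrot~\cite{BH}). Then Bucur~\cite{B} proved existence for every $\la_k$ and, independently, Mazzoleni and Pratelli~\cite{MP} obtained the following general result. Our purpose is to give it a simpler proof.

\begin{mainthm}[Existence of bounded minimizers]\label{main}
For every $k\in\N$ and $N\geq 2$ there is $R=R(k,N)$ with the following property. If $\F:\R^k\to\R$ is lower semicontinuous and non-decreasing in each variable, then
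\begin{equation}\label{problem}
\inf\Big\{\F\big(\la_1(\Om),\dots,\la_k(\Om)\big):\ \Om\subseteq\R^N \hbox{ quasi-open},\ |\Om|=1\Big\}
\end{equation}
is attained by a set contained in a cube of side $R$.
\end{mainthm}

The heart of the matter is to replace a given set by a uniformly bounded one without raising the first $k$ eigenvalues. In~\cite{MP} this is done by cutting along hyperplanes and gluing cylinders to the sections. The tails and the inner part need separate iterations, and the procedure is repeated over successive portions of the volume and over the $N$ directions. The shortest alternative we know of is due to Bucur and Mazzoleni~\cite[Section~3]{BM}. They solve an auxiliary minimization problem for the torsion energy, and then invoke two results of~\cite{B}: an estimate of the eigenvalues in terms of that energy, and the boundedness of shape subsolutions, which rests on the non-degeneracy argument of Alt and Caffarelli~\cite{AC}. That route also bounds the perimeter, which we do not attempt.

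Our strategy is as follows. The eigenfunctions have very little $L^2$ mass outside a bounded number of unit cubes. We discard everything beyond a certain distance from these cubes, multiplying the eigenfunctions by a cut-off of width $t$. The width is the first scale at which the remaining mass fails to decay like $\eps t^{N+2}$. At this scale the cut raises the eigenvalues by $O(\eps t^N)$, while the Faber--Krahn inequality forces it to remove a volume at least of order $t^N$. For small $\eps$, dilating back to unit measure therefore pays for the cut. We need no torsion function, auxiliary problem, pointwise estimate or repeated surgery, and the argument applies directly to quasi-open sets.

As in~\cite{MP}, we use a bound on $\la_k/\la_1$ to control the eigenvalues along a minimizing sequence. Such bounds go back to Payne, P\'olya and Weinberger (see the survey~\cite{A}); we include a proof of a few lines.

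\begin{mainthm}[A bound for $\la_k/\la_1$]\label{ratio}
If $\Om\subseteq\R^N$ is quasi-open and $0<|\Om|<\infty$, then $\la_k(\Om)\leq M\la_1(\Om)$, where $M=1+\pi^2(k-1)^2$.
\end{mainthm}

Several ingredients are borrowed. The scheme of cutting, dilating and passing to the limit in a box is that of~\cite{MP}. Cutting away from the region where a state function is large is used in~\cite{BM}, and a Lipschitz cut-off serves to truncate the torsion function in~\cite[Section~5]{BDV}. Lemma~\ref{core} is the usual non-vanishing estimate of Lieb~\cite{L1} and Lions~\cite{Lions}. The choice of $t$ amounts to stopping De Giorgi's iteration~\cite{DG} at its first failure; it replaces the non-degeneracy lemma of~\cite{AC}, of which an $L^2$ version for vectorial Bernoulli problems can be found in~\cite{DHN}. The test functions for Theorem~\ref{ratio} are adapted from the orbitals of Harriman~\cite{Ha} and Lieb~\cite{L2}. Our contribution is the single cut of Lemma~\ref{cut}, and the proofs below use only the textbook facts recalled in Section~\ref{prelim}.

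Section~\ref{secA} contains the proof of Theorem~\ref{main}. Section~\ref{secB}, which is independent of it, contains that of Theorem~\ref{ratio}.

\subsection{Notations and preliminaries}\label{prelim}

Integrals with no indicated domain are over $\R^N$, and $B$ is a ball of unit measure. A set $\Om$ is \emph{quasi-open} if there are open sets $\omega$ of arbitrarily small capacity such that $\Om\cup\omega$ is open. Functions in $W^{1,2}(\R^N)$ are identified with their quasi-continuous representatives, and $W^{1,2}_0(\Om)$ consists of those which vanish outside $\Om$ up to a set of zero capacity. For open sets this is the usual space. Finite unions and intersections of quasi-open sets are quasi-open, and so is $\{v\neq0\}$ for every $v\in W^{1,2}(\R^N)$. For these facts we refer to~\cite{BB,HP}.

If $0<|\Om|<\infty$, the Dirichlet Laplacian on $\Om$ has eigenvalues $\la_1(\Om)\leq\la_2(\Om)\leq\dots$, with $L^2$-orthonormal eigenfunctions $u_i\in W^{1,2}_0(\Om)$. They satisfy $\la_j(\alpha\Om)=\alpha^{-2}\la_j(\Om)$ for $\alpha>0$, and the \emph{min-max principle}
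\begin{equation}\label{minmax}
\la_j(\Om)=\min_{V}\ \max_{v\in V\setminus\{0\}}\frac{\int|Dv|^2}{\int v^2}\,,
\end{equation}
where $V$ ranges over the $j$-dimensional subspaces of $W^{1,2}_0(\Om)$.

We use the Faber--Krahn inequality only in the crude form
\begin{equation}\label{FK}
\int v^2\leq \big|\{v\neq0\}\big|^{\frac 2N}\int|Dv|^2\,,\qquad v\in W^{1,2}(\R^N)\,,
\end{equation}
which follows from H\"older's inequality and the Sobolev inequality $\|w\|_{L^{N/(N-1)}}\leq\frac12\|Dw\|_{L^1}$ applied to $w=v^2$. In particular, $\la_1(\Om)\geq1$ whenever $|\Om|=1$.

Finally, let $\eta$ be bounded and Lipschitz, and let $v\in W^{1,2}_0(\Om)$ be a weak solution of $-\Delta v=f$ in $\Om$, with $f\in L^2$. Then $\eta v\in W^{1,2}_0\big(\Om\cap\{\eta\neq0\}\big)$. Since $|D(\eta v)|^2=Dv\cdot D(\eta^2v)+|D\eta|^2v^2$, testing the equation with $\eta^2v$ gives the familiar localization identity
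\begin{equation}\label{loc}
\int|D(\eta v)|^2=\int\eta^2fv+\int|D\eta|^2v^2\,.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{secA}

The theorem is a consequence of the following statement, which is proved for open sets in~\cite[Proposition~2.1]{MP}.

\begin{prop}\label{bounded}
Given $K>0$, there is $R=R(k,K,N)$ such that, for every quasi-open set $\Om$ with $|\Om|=1$ and $\la_k(\Om)\leq K$, one can find a quasi-open set $\Omh\subseteq(0,R)^N$ with $|\Omh|=1$ and $\la_j(\Omh)\leq\la_j(\Om)$ for $1\leq j\leq k$. If $\Om$ is open, so is $\Omh$.
\end{prop}

We first deduce the theorem. The passage to the limit is a special case of~\cite{BDM}, for which we give the standard direct argument.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\{\Om_n\}$ be a minimizing sequence for~\eqref{problem}, and set $K=M\la_k(B)$. If $\la_k(\Om_n)>K$, then $\la_1(\Om_n)>\la_k(B)$ by Theorem~\ref{ratio}, and we may replace $\Om_n$ by $B$. Hence we can assume that $\la_k(\Om_n)\leq K$ and then, by Proposition~\ref{bounded}, that $\Om_n\subseteq(0,R)^N$, where $R$ depends only on $k$ and $N$.

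Let $u_1^n,\dots,u_k^n$ be the first $k$ eigenfunctions of $\Om_n$. Along a subsequence, $\la_i(\Om_n)\to\ell_i$ and $u_i^n\to u_i$ weakly in $W^{1,2}_0\big((0,R)^N\big)$, strongly in $L^2$ and almost everywhere, for every $i\leq k$. Define the quasi-open set
\[
A_0=(0,R)^N\cap\bigcup_{i=1}^k\{u_i\neq0\}\,.
\]
Almost every point of $A_0$ lies in $\Om_n$ for all large $n$, so $|A_0|\leq1$ by Fatou's lemma. Since $R^N\geq1$, by continuity there is $s\in[0,R]$ such that $A=A_0\cup(0,s)^N$ has unit measure. The functions $u_i$ are orthonormal in $L^2$ and belong to $W^{1,2}_0(A)$. Moreover, for $j\leq k$ and $c_1,\dots,c_j\in\R$,
\[
\int\Big|D\sum_{i\leq j}c_iu_i\Big|^2\leq\liminf_{n\to\infty}\sum_{i\leq j}c_i^2\la_i(\Om_n)\leq\ell_j\sum_{i\leq j}c_i^2\,.
\]
Thus $\la_j(A)\leq\ell_j$ by~\eqref{minmax}. As $\F$ is non-decreasing and lower semicontinuous, $A$ is a minimizer.
\end{proof}

It remains to prove Proposition~\ref{bounded}. We fix $\Om$ as in its statement, write $\la_i=\la_i(\Om)$, and let $u_1,\dots,u_k$ be the corresponding orthonormal eigenfunctions. We also set
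\begin{equation}\label{constants}
U=\Big(\sum_{i=1}^ku_i^2\Big)^{\frac12}\,,\qquad L=3^{N+2}(K+1)\,,\qquad \eps=\frac1N\,L^{-1-\frac N2}\,.
\end{equation}

\subsection{Localization of the eigenfunctions}

Divide $\R^N$ into the closed unit cubes with integer vertices. The eigenfunctions are small on the cubes which contain little of $\Om$.

\begin{lemma}\label{core}
There is $m=m(k,K,N)>0$ such that the union $S$ of the cubes $Q$ with $|\Om\cap Q|\geq m$ satisfies
\begin{equation}\label{small}
\int_{\R^N\setminus S}U^2\leq\eps\,.
\end{equation}
The set $S$ consists of at least one and at most $1/m$ cubes.
\end{lemma}

\begin{proof}
If $|\Om\cap Q|<m$, then H\"older's inequality and the Sobolev inequality in the unit cube give
\[
\int_Qu_i^2\leq m^{\frac1N}\|u_i\|_{L^{2N/(N-1)}(Q)}^2\leq C_N\,m^{\frac1N}\int_Q\big(u_i^2+|Du_i|^2\big)\,.
\]
Summing over these cubes and over $i$, we bound the integral in~\eqref{small} by $C_Nm^{1/N}k(1+K)$, and we choose $m$ so that this number equals $\eps$. The last claim holds because $\int U^2=k>\eps$ and $|\Om|=1$.
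\end{proof}

\subsection{The cut}

Let $d$ denote the distance from $S$. The next lemma is the main step.

\begin{lemma}\label{cut}
There is $r\in(0,2]$ such that the set $A=\Om\cap\{d<r\}$ satisfies
\begin{equation}\label{better}
|A|^{\frac2N}\la_j(A)\leq\la_j\qquad\hbox{for }1\leq j\leq k\,.
\end{equation}
\end{lemma}

\begin{proof}
We distinguish two cases.

\case{I}{The function $U$ vanishes almost everywhere on $\{d\geq1\}$.}
Take $r=2$. Each $u_i$ is unchanged by multiplication by $\min\{1,(2-d)^+\}$, so it belongs to $W^{1,2}_0(A)$. Hence $\la_j(A)\leq\la_j$, and~\eqref{better} follows since $|A|\leq1$.

\case{II}{One has $\int_{\{d\geq1\}}U^2>0$.}
For $0<s\leq1$ define
\[
T_s=\{d>1-s\}\,,\qquad a(s)=\int_{T_s}U^2\,.
\]
The function $a$ is non-decreasing and bounded below by a positive constant, and $a(1)\leq\eps$ by~\eqref{small}. So the inequality $a(s)\leq\eps s^{N+2}$ holds for $s=1$ and fails for all small $s$. Let $t$ be the first of the numbers $3^{-1},3^{-2},\dots$ for which it fails. Then
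\begin{equation}\label{scale}
a(t)>\eps t^{N+2}\,,\qquad E:=(K+t^{-2})\,a(3t)\leq(K+1)\,t^{-2}\,\eps(3t)^{N+2}=L\eps t^N\,.
\end{equation}
We take $r=1-2t$ and set $\mu=|\Om\cap T_{2t}|$, so that $|A|\leq1-\mu$. We will use the two cut-off functions
\[
\zeta=\min\Big\{1,\frac{(d-r)^+}t\Big\}\,,\qquad \eta=\min\Big\{1,\frac{(r-d)^+}t\Big\}\,,
\]
both with Lipschitz constant at most $1/t$.

\smallskip
\emph{The volume removed.} The function $\zeta$ equals $1$ on $T_t$ and vanishes outside $T_{2t}$. Applying~\eqref{FK} and~\eqref{loc} to each $\zeta u_i$, we find
\[
a(t)\leq\sum_{i=1}^k\int(\zeta u_i)^2\leq\mu^{\frac2N}\sum_{i=1}^k\int\big(\la_i\zeta^2+|D\zeta|^2\big)u_i^2\leq\mu^{\frac2N}E\,.
\]
By~\eqref{scale} this gives $\eps t^{N+2}\leq\mu^{2/N}L\eps t^N$, that is, $t^N\leq L^{N/2}\mu$. Therefore $E\leq L^{1+N/2}\eps\mu=\mu/N$, by the choice of $\eps$. In particular $E\leq1/2$ and, since $2/N\leq1$,
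\begin{equation}\label{gain}
|A|^{\frac2N}\leq(1-\mu)^{\frac2N}\leq1-\frac{2\mu}N\leq1-2E\,.
\end{equation}

\smallskip
\emph{The eigenvalues after the cut.} Let $j\leq k$ and $v=\sum_{i\leq j}c_iu_i$, with $\sum c_i^2=1$. Then $-\Delta v=f:=\sum_{i\leq j}\la_ic_iu_i$ and $\int fv\leq\la_j$, while $|v|\leq U$ and $|f|\leq KU$ by the Cauchy--Schwarz inequality. We have $\eta v\in W^{1,2}_0(A)$, and $\eta=1$ outside $T_{3t}$. Hence
\[
\int(\eta v)^2\geq1-a(3t)\geq1-E>0
\]
and, by~\eqref{loc},
\[
\int|D(\eta v)|^2=\int fv+\int_{T_{3t}}\Big((\eta^2-1)fv+|D\eta|^2v^2\Big)\leq\la_j+E\,.
\]
The first inequality shows that $\eta u_1,\dots,\eta u_j$ are linearly independent. Using their span in~\eqref{minmax}, and recalling that $\la_j\geq1$, we obtain
\begin{equation}\label{cost}
\la_j(A)\leq\frac{\la_j+E}{1-E}\leq\frac{1+E}{1-E}\,\la_j\,.
\end{equation}
Since $(1-2E)(1+E)\leq1-E$, the product of~\eqref{gain} and~\eqref{cost} is~\eqref{better}.
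\end{proof}

\subsection{Proof of Proposition~\ref{bounded}}

We only have to bring the pieces of $A$ close to each other and to restore the volume.

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $A$ be given by Lemma~\ref{cut}. It contains $\Om\cap S$, so $|A|\geq m$. It is contained in $\{d\leq2\}$, which is a union of at most $1/m$ compact convex sets of diameter $\sqrt N+4$. The connected components $G_1,\dots,G_p$ of $\{d\leq2\}$ are therefore compact, $p\leq1/m$, and their diameters add up to at most $(\sqrt N+4)/m$. By lining them up along the first axis, we can translate them into the cube $\big(0,(\sqrt N+5)/m\big)^N$ so that they remain disjoint.

Let $A'$ be obtained by translating each piece $A\cap G_l$ together with $G_l$. The pieces are at positive distance from each other both before and after the translations. Hence they are quasi-open (open, if $\Om$ is), and the spectra of $A$ and of $A'$ both consist of the eigenvalues of all the pieces, counted with multiplicity. Thus $\Omh=|A|^{-1/N}A'$ has unit measure and, by~\eqref{better},
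\[
\la_j(\Omh)=|A|^{\frac2N}\la_j(A)\leq\la_j(\Om)\qquad\hbox{for }1\leq j\leq k\,.
\]
Finally, $\Omh\subseteq(0,R)^N$ with $R=(\sqrt N+5)\,m^{-1-1/N}$.
\end{proof}

\section{Proof of Theorem~\ref{ratio}}\label{secB}

We multiply the first eigenfunction by functions of one variable, after a change of that variable which distributes the mass uniformly on $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{ratio}]
Let $u$ be a first eigenfunction of $\Om$ with $\int u^2=1$, and write $\la_1=\la_1(\Om)$. Denoting the points of $\R^N$ by $(x,y)\in\R\times\R^{N-1}$, set
\[
\rho(x)=\int_{\R^{N-1}}u(x,y)^2\,dy\,,\qquad G(x)=\int_{-\infty}^x\rho(s)\,ds\in[0,1]\,.
\]
Since $u^2\in W^{1,1}(\R^N)$, we have $\rho\in W^{1,1}(\R)$ and
\[
0\leq G'=\rho\leq\frac12\int_\R|\rho'|\leq\int|u|\,|Du|\leq\sqrt{\la_1}\,.
\]
Moreover, for every continuous function $h$ on $[0,1]$,
\[
\int h(G(x))\,u^2=\int_\R h(G)\,G'=\int_0^1h\,.
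\]
Now let $g$ be a linear combination of the $k$ functions $\cos(\pi js)$, $0\leq j\leq k-1$, so that $\int_0^1(g')^2\leq\pi^2(k-1)^2\int_0^1g^2$. The function $\eta(x,y)=g(G(x))$ is bounded and Lipschitz, with $|D\eta|^2\leq\la_1\,g'(G)^2$. Hence $\int(\eta u)^2=\int_0^1g^2$ and, by~\eqref{loc},
\[
\int|D(\eta u)|^2=\int\big(\la_1\eta^2+|D\eta|^2\big)u^2\leq\la_1\int_0^1\big(g^2+(g')^2\big)\leq M\la_1\int(\eta u)^2\,.
\]
The functions $\eta u$ thus form a $k$-dimensional subspace of $W^{1,2}_0(\Om)$ on which the Rayleigh quotient is at most $M\la_1$, and we conclude by~\eqref{minmax}.
\end{proof}

\end{document}
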